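# Beyond the width of 4-prismatoids: non-revisiting paths in 4-polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos, Stephen and Thomas proved that two vertices of a 4-polytope are at distance at most 4 if every facet contains one of them. We remove the hypothesis on the facets. Any two vertices of any 4-polytope are joined by a path that revisits no facet containing either of them. Their distance is at most 2k+4, where k is the number of facets containing neither. The first statement cannot be extended to all facets: we construct a 4-polytope with two vertices that are joined by no non-revisiting path.

## 1. Introduction

A path in the graph of a polytope *revisits* a face if its vertices in that face are not consecutive. Fix vertices u and v. Call a facet a *u-facet* if it contains u, a *v-facet* if it contains v, and *free* if it contains neither. Let k be the number of free facets.

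A path from u to v is *direct* if it revisits no u-facet and no v-facet. Equivalently, it never enters a u-facet and never leaves a v-facet.

Every step of a path enters some facet. On a direct path, entering a v-facet lowers the dimension of the smallest face containing v and the current vertex. So in a d-polytope:

> **(1)** At most d steps of a direct path enter a v-facet, and every other step enters a free facet.

### Previous results

The polar of a prismatoid is a *spindle*, a polytope in which every facet contains exactly one of u and v. The width of the prismatoid is dist(u,v).

* Santos, Stephen and Thomas [SST] proved dist(u,v) ≤ 4 for 4-dimensional spindles. Borgwardt, Stephen and Yusun [BSY] described the resulting paths more closely, still for k = 0.
* In dimension 5, Santos [S] found a spindle with dist(u,v) = 6. The distance can be arbitrarily large [MSW], and even linear in the number of facets [D].
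* For a 4-polytope with n facets, Larman [L] bounded the diameter by 2n, and Barnette [B2] by 4n/3. I know of no earlier bound depending only on k, even for k = 1.
* Any two vertices of a 3-polytope are joined by a path revisiting no face [K, B1]. This *non-revisiting property* fails in dimension 5, by [S] and (1). Its dual form fails for two 3-spheres of Mani and Walkup [MW], but Altshuler [A] showed that these are not polytopal. To my knowledge it was undecided for 4-polytopes.

### New results

**Theorem A.** Any two vertices of any 4-polytope are joined by a direct path.

**Theorem B.** In any 4-polytope, dist(u,v) ≤ 2k+4. If k = 1, then dist(u,v) ≤ 5.

In polar form: if all but k vertices of a 4-polytope lie in two facets, then those facets are at dual distance at most 2k+4. The case k = 0 of either theorem is the width theorem of [SST]. By the examples above, neither theorem has an analogue in dimension 5.

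Theorem B is sharp for k = 0 (the cube) and for k = 1 (the Klee–Walkup polytope [KW]). Linear growth is necessary, since products of two even polygons give distance k/2+4.

**Theorem C.** There is a 4-polytope with vertices u and v such that every path from u to v revisits a facet. All its other vertices are simple.

Thus four is the smallest dimension in which a polytope can fail the non-revisiting property. Theorem A also shows that no completion of the Mani–Walkup construction is polytopal (Corollary 4).

I do not know whether the coefficient 2 in Theorem B is optimal. The vertices u and v in Theorem C are not simple, so the non-revisiting question for *simple* 4-polytopes is not settled here. Neither is the 4-dimensional Hirsch conjecture.

## 2. Set-up

Let P be a 4-polytope. If u and v share a facet, Theorems A and B follow from (1) and the non-revisiting property of 3-polytopes. Assume they do not.

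Choose coordinates (x,s) ∈ ℝ³×ℝ with u = (0,0) and v = (0,1). The inequalities of the u-facets and v-facets together say

$$f(x)\le s\le 1-g(x),$$

where f and g are maxima of finitely many linear functionals. The *direction* of a point (x,s) with x ≠ 0 is x/|x| ∈ S².

For a u-facet A, the directions of A∖{u} form a convex polygon Ā in an open hemisphere. These polygons are the domains of linearity of f, and they tile S² face to face. The faces of A not containing u project to a subdivision of Ā into convex *cells*; we identify these faces with their projections. The sides of Ā correspond to the 2-faces of A containing u, and its corners to the neighbours of u in A. The same holds for v-facets and g.

Let Z be the set of vertices of P that lie in both a u-facet and a v-facet. They satisfy f(x) = s = 1−g(x). So they have distinct directions, and we identify them with their directions. We use two facts.

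**(Z1)** A point of Z lies in a u-facet A if and only if its direction lies in Ā. The same holds for v-facets.

**(Z2)** Let y₁,…,y_m be points of one free facet. If z ∈ Z lies in the spherical convex hull of their directions, then z is one of the y_j.

The first is immediate. For the second, some convex combination y of the y_j has the direction of z. The points of P with that direction lie in the triangle uzv. The free facet meets this triangle in a face containing neither u nor v, so y = z. As z is a vertex, it is one of the y_j.

## 3. Two complexes on the sphere

An *arc* is a geodesic segment of length less than π. The next lemma is a variant of the topological theorem of [SST], proved by a Cauchy-type count.

**Lemma 1.** There is no nonempty finite family of nondegenerate red and blue arcs in S² such that:

* any two arcs have at most one common point;
* arcs of the same colour meet only at common endpoints;
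* every endpoint of an arc is interior to an arc of the other colour.

*Proof.* Regard a component of the union as a plane graph, with V vertices, E edges and F faces. Each vertex is either a crossing of two arcs, or an interior point of one arc at which some arcs of the other colour end.

Give a corner weight 2 if its two edges lie on the same arc, weight 1 if they have different colours, and weight 0 otherwise. The weights at each vertex sum to 4.

The boundary walk of a face changes arc at least three times, since two arcs share at most one point. It changes colour an even number of times. Hence the sum of (2 − weight) over its corners is at least 4. Summing over faces gives 4E − 4V ≥ 4F, contradicting V − E + F = 2. ∎

The argument of [SST] uses the two tilings of S². We use the convex hulls of Z within the tiles instead.

For a u-facet A, let H_A ⊆ Ā be the spherical convex hull of Z∩A. By (Z1), H_A∩H_{A′} is the hull of the points of Z in a common face of Ā and Ā′. It is therefore a face of both hulls. So the sets H_A and their faces form a complex, which we colour red. The v-facets B likewise give a blue complex of sets H_B. Every vertex of either complex is in Z, and hence lies in the support of the other.

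For ξ ∈ S², let 𝒜(ξ) be the set of u-facets A with ξ ∈ Ā. It is constant on the relative interior of each red face and can only grow on that face's boundary. Define ℬ(ξ) in the same way for v-facets.

**Lemma 2.** Suppose Z ≠ ∅. There are a u-facet A, a v-facet B, a vertex z of H_A and a vertex z′ of H_B, with z, z′ ∈ A∩B, such that one of the following holds.

(a) The vertices z and z′ are equal or adjacent in P, with 𝒜(z′) ⊆ 𝒜(z) and ℬ(z) ⊆ ℬ(z′).

(b) We have z ∈ int H_B and z′ ∈ int H_A. An edge of H_A at z crosses an edge of H_B at z′, at a point ξ interior to both edges.

*Proof.* A common vertex of the two complexes gives (a), so assume there is none.

Call a red vertex z and a blue vertex z′ a *good pair* if the arc zz′ lies in an edge, and each of z, z′ is a vertex of the face of its own colour whose relative interior contains the other.

A good pair gives (a). The two inclusions are immediate. Choose A ∈ 𝒜(z′) and B ∈ ℬ(z), and suppose by symmetry that the edge containing zz′ is red. It is then an edge of H_A. All vertices of A∩B lie in H_A, so a functional supporting this edge cuts out a face of A∩B. That face is a segment containing z and z′, so they are adjacent.

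Now assume that there is no good pair and that (b) fails. Let Γ and Γ′ be the red and blue 1-skeleta, including isolated vertices.

*Step 1.* Suppose a red and a blue edge overlap in a nondegenerate arc. If the ends of the overlap are vertices of different colours, they form a good pair. So one edge lies in the interior of the other; call the smaller one *redundant*. The larger one is not redundant. Non-redundant edges meet in at most one point.

*Step 2.* Let e be a non-redundant red edge meeting Γ′. Let z be an endpoint of e, and let ξ be the first point of Γ′ along e from z. We claim that ξ is interior to a non-redundant blue edge.

If ξ = z, it is interior to a blue edge. That edge is not redundant, because z is not interior to a red edge.

If ξ ≠ z, then [z,ξ) lies in the interior of a two-dimensional H_B, and ξ ∈ ∂H_B. The point ξ is not a blue vertex, since it would form a good pair with z. So it is interior to a blue edge. If that edge were redundant, it would lie inside e and contain points before ξ. This proves the claim, which also holds with the colours exchanged.

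*Step 3.* For each non-redundant edge e that meets the other skeleton, let e° be the smallest subarc containing the intersection. By Step 2, each endpoint ξ of e° is interior to a non-redundant edge e′ of the other colour, and ξ ∈ e′°.

Suppose ξ were also an endpoint of e′°. Then Step 2 would make it interior to e as well, and the last case of Step 2, applied to both edges, would give (b). Hence ξ is interior to e′°.

So if any arcs e° exist, the nondegenerate ones form a nonempty family that contradicts Lemma 1. Thus none exists. A common point of Γ and Γ′ would be interior to some edge, and hence lie on a non-redundant one. Therefore Γ∩Γ′ = ∅.

*Step 4.* Now a red vertex lies in the interior of some H_B, and a vertex of H_B lies in the interior of some H_A. Since their boundaries are disjoint, H_B ⊂ int H_A. Repeating the argument gives an infinite strictly increasing chain of polygons from a finite collection, a contradiction. ∎

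## 4. Proof of Theorem A

We need a monotone form of the three-dimensional theorem of [K, B1]. We include the standard rerouting proof. View Ā as a plane polygon by central projection.

**Lemma 3.** Let φ be an affine function on Ā, called height, that takes distinct values at the vertices of the subdivision. From every vertex y ≠ u of A there is a path to u in A that revisits no facet of P and on which φ increases, apart from the last edge.

*Proof.* Consider increasing paths from y that stop at their first corner of Ā and that, once on ∂Ā, stay in a single side. Such paths exist, since every interior vertex has a higher neighbour. Choose one with the fewest revisits of cells in total.

Suppose it leaves a cell F at y₁ and next meets it at y₂. The subpath between them stays on one side of F, say the left. Replace it by the left boundary arc of F from y₁ to y₂.

The new path belongs to the same class. Indeed, y₁ is interior to Ā, since otherwise the old subpath would be a segment of a side, contained in F. The inner points of the new arc are also interior to Ā.

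The cell F loses a revisit. Any other cell meeting the interior of the new arc lies between the two subpaths. It meets the new path only in its common face with F, so it is not revisited. No remaining cell contains the whole old subpath, so none gains a revisit. This contradicts minimality.

Append the edge to u. The resulting path revisits no 2-face of A. Hence it revisits no face of A, and no facet of P. ∎

*Proof of Theorem A.* Suppose first that Z = ∅. On any path from u to v, let y be the last vertex in a u-facet, and y′ the first later vertex in a v-facet. Replace the parts before y and after y′ by paths from Lemma 3. The result is direct.

Now suppose Z ≠ ∅. Take A, B, z, z′ from Lemma 2 and put Π = A∩B. We find a *chain* z = y₀,…,y_c = z′, meaning a path in Π along which 𝒜 never grows and ℬ never shrinks. In case (a) we can take c ≤ 1.

In case (b) we have 𝒜(z′) = {A} and ℬ(z) = {B}. We may therefore assume that z and z′ are not adjacent, as otherwise (a) holds. Let T be the triangle zξz′, which lies in H_A∩H_B. The great circles zξ and z′ξ support the polygon Π. Hence one of its two boundary paths from z to z′ lies in T.

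On T, the set 𝒜 equals {A} off the side zξ. On (z,ξ] it is a constant subset of 𝒜(z). The boundary path meets this side in an initial piece, so 𝒜 never grows along it. Symmetrically, ℬ never shrinks. This path is our chain.

Choose a generic height on Ā whose unique maximum on H_A is z. Lemma 3 gives a path π from z to u. No vertex of π except z lies in Z, so none except z lies in a v-facet. Choose π′ from z′ to v symmetrically. The reverse of π, followed by the chain and then π′, is direct. ∎

The Mani–Walkup construction, as presented in [KS], uses two triangulated solid bipyramids with disjoint interiors. Their equators are the octagons *ambncodp* and *aobpcmdn*. The first contains the tetrahedron *abcd*, and the second contains *mnop*.

**Corollary 4.** No simplicial 3-sphere containing this configuration is polytopal.

*Proof.* Otherwise Theorem A gives a dual path from *abcd* to *mnop* that never reacquires a, b, c or d and never drops m, n, o or p. It leaves the first bipyramid through a triangle τ₁, and then enters the second through a triangle τ₂. The vertex of τ₂ in {a,b,c,d} must belong to τ₁. The vertex of τ₁ in {m,n,o,p} must belong to τ₂. So the octagons share an edge, which they do not. ∎

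## 5. Proof of Theorem B

### 5.1. The case Z = ∅

We prove dist(u,v) ≤ 2k+3, using Larman's layers [L] and the three-connectivity count of [K, B2, MSW]. Euler's bound for planar bipartite graphs gives:

> **(2)** If M ≥ 1 vertices of a plane graph each lie on at least three of N given faces, then M ≤ 2N−4.

Let A be a u-facet meeting k_A free facets. Since Z = ∅, the polygon Ā has at most k_A cells. Counting its exterior as one more face, (2) shows that it has at most 2k_A−2 non-corner vertices.

From a non-corner vertex y take three internally disjoint paths to u in A, and stop each at its first corner. One of them has at most (2k_A−3)/3 inner vertices. Consequently every vertex y of A satisfies

$$\operatorname{dist}(u,y)\le \tfrac23k_A+1. \tag{3}$$

Call dist(u,·) the *level*. Let t₀ be the highest level reached by a u-facet, attained in A. Let t_j be the highest level reached by a facet that meets a level at most t_{j−1}, attained in E_j. The *blocks* [0,t₀], (t₀,t₁], … cover all levels, and each facet meets at most two blocks.

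Let r be the largest distance from v to a vertex of a v-facet. By the analogue of (3), r ≤ 2k/3+1. Put b = dist(u,v)−r. No v-facet meets a level below b.

For j ≥ 1, suppose block j has L_j levels below b, and n_j facets meet those levels. All these facets are free. Each level strictly between t_{j−1} and t_j separates the graph of E_j, so it contains at least three vertices of E_j.

If L_j ≥ 1, then (2) gives 3L_j−2 ≤ 2n_j−4. Hence L_j ≤ 2n_j/3 in all cases. Since k_A + Σn_j ≤ 2k,

$$\operatorname{dist}(u,v)=b+r\le 1+t_0+\sum_j L_j+r\le \tfrac23\cdot 2k+\tfrac23k+3=2k+3 .$$

### 5.2. The case Z ≠ ∅

Use the path built in Section 4.

Suppose first that k = 1, with free facet w. Each edge of π except the last lies in a cell with a vertex outside Z, and hence lies in w. So either π is a single edge, or all its vertices except u lie in w. The same holds for π′. Also, w meets the chain in consecutive vertices. Thus w is not revisited, and (1) gives length at most 5.

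For general k in case (a), each free facet is visited at most once on π and at most once on π′. So (1) gives length at most 2k+4.

In case (b) a third visit could occur along the chain. We avoid it by leaving the chain at better places.

**Coordinates.** Slightly and generically rotate the supporting great circles zξ and z′ξ about z and z′, so that they touch H_A only at z and H_B only at z′. Redefine ξ and T accordingly. The chain still lies in T. By (Z1) the old triangle satisfied Z∩T ⊆ Π, and since Z is finite, so does the new one.

Let α, β, γ be the coordinates on ℝ³ in the basis z, z′, ξ. Then T = {α,β,γ ≥ 0}. Moreover β > 0 on H_A∖{z}, and α > 0 on H_B∖{z′}.

Draw Ā with zξ horizontal, ξ to the right of z, and z′ below. Use this height in Lemma 3. The chain descends from z to z′ along the right boundary of Π. Make the symmetric choices in B.

**Pockets.** For 1 ≤ i ≤ c, choose a facet w_i ≠ A, B containing the edge y_{i−1}y_i. Then w_i∩Π is exactly that edge.

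Call i *A-high* if w_i is free and contains a vertex of A higher than z. Then w_i∩A is a cell. Its *pocket* R_i consists of the points between the heights of y_{i−1} and z that lie weakly to the right of Π and weakly to the left of this cell. The bottom of the pocket is the single point y_{i−1}.

Call an A-high index i *A-safe* if Z∩R_i ⊆ Π. Define *B-high* and *B-safe* symmetrically, with y_i in place of y_{i−1}.

**Claim.** An index that is both A-high and B-high is A-safe or B-safe.

*Proof.* Let y be the midpoint of y_{i−1}y_i. Its coordinates α, β, γ are positive. By convexity there are points a ∈ w_i∩A with β(a) = 0 and b ∈ w_i∩B with α(b) = 0.

The point a lies on the ray from z through ξ, so γ(a) ≥ 0. Likewise γ(b) ≥ 0. The pocket R_i lies in the triangle zya.

If α(a) ≥ 0, this triangle lies in T, so i is A-safe. If β(b) ≥ 0, then symmetrically i is B-safe.

Otherwise ξ is a positive combination of the directions of y, a and b. The triangle zya is then covered by T and the triangle yab. By (Z2), a point of Z in yab must be y, a or b. But y is not a vertex. Also a ∉ Z, because z is the only point of Z∩A with β = 0, and α(a) < 0. Similarly b ∉ Z. Hence i is A-safe. ∎

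**The path.** Choose p ≤ q with q−p minimal, subject to two conditions:

* p = 0, or p+1 is A-safe;
* q = c, or q is B-safe.

Take paths π from y_p to u and π′ from y_q to v, as in Lemma 3. If p > 0, then π stays in R_{p+1} until it rises above z. So in all cases its vertices in Z lie in Π. Since π is increasing and does not revisit Π, these vertices form an initial piece of π running along the chain. The same holds for π′. Therefore the reverse of π, followed by y_p,…,y_q and then π′, is direct.

Charge each step that enters no v-facet to a free facet that it enters. When such a step is y_{i−2}y_{i−1} with p+2 ≤ i ≤ q, charge it to w_i. Each facet is charged at most once on each of the three parts of the path.

Suppose a facet is charged three times. It is entered on π′, so it does not contain y_q. It is therefore some w_i with p+2 ≤ i ≤ q−1. In particular it does not contain y_p.

This facet contains a vertex y* of π, which lies outside Π. Suppose y* is not higher than z. Then p > 0 and y* ∈ R_{p+1}. The segment from y* down to y_i lies in w_i∩A, so it avoids the interiors of Π and w_{p+1}∩A. It must therefore leave the pocket through y_p, a contradiction.

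Thus i is A-high, and symmetrically it is B-high. By the Claim, (i−1,q) or (p,i) contradicts the choice of (p,q).

So each free facet is charged at most twice, and (1) gives dist(u,v) ≤ 2k+4. ∎

## 6. Proof of Theorem C

### 6.1. Two drawings

Write ℝ³ = {(x₁,x₂,x₃,h) : x₁+x₂+x₃ = 0}. Permutations of the x_i and the reflection h ↦ −h divide S² into twelve chambers. In the chamber x₁ ≥ x₂ ≥ x₃, h ≥ 0, scale each direction so that

$$(x_1,x_2,x_3)=(60+t,\,-2t,\,-60+t).$$

The chamber becomes the half-strip −20 ≤ t ≤ 20, h ≥ 0, with a pole at h = ∞. Affine functions of (t,h) represent linear functionals on ℝ³.

Draw the following red segments, and reflect them into all twelve chambers.

| Name | Equation | Range |
|---|---|---|
| m | t = −18 | all h |
| n | t = −19 | all h |
| a | h = 10(60+t) | −18 ≤ t ≤ 20 |
| b | h = 11(60+t) | −18 ≤ t ≤ 20 |
| c | h = 12(60+t) | −18 ≤ t ≤ 20 |
| d | t = 20 | 0 ≤ h ≤ 800 |
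| e | h = 567−t | −3 ≤ t ≤ 20 |

The segments a, b, c continue geodesically into their reflections across t = 20, because 60+t = x₁. The segment e starts at p = (−3,570). This point divides a into a lower part a₁ and an upper part a₂.

The blue drawing is obtained by t ↦ −t, and its names carry primes.

### 6.2. The polytope

We realize the drawings, up to arbitrarily small displacement, as the creases of convex functions f and g.

Suppose a great circle λ = 0 crosses a domain on which f equals a linear functional μ. For small ε > 0, replacing f by max(f, μ+ε|λ|) cuts that domain along the circle. Other edges move arbitrarily little, and an old vertex may split into a small cluster. Call this operation a *cut*.

Start with

$$f=\max\Big(\max_i x_i,\ \tfrac7{13}\max_i(-x_i)\Big),\qquad g(x)=f(-x).$$

Their creases are m and m′. On the half-strip, f+g equals 120 for |t| ≤ 18 and is at most 1600/13 elsewhere. Make successive small cuts along all copies of n, c, b in f, and of n′, c′, b′ in g. Now f+g is positive away from the origin.

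The *hole* of a linear functional ℓ is the convex set of directions where ℓ > f+g. We introduce 26 functionals.

**Polar holes.** Take ℓ = ±2h/15. In the half-strip, the boundary of the hole runs at height approximately 900 for |t| ≤ 18, and between approximately 900 and 924 elsewhere. The hole misses a and b, which stay at height at most 880. The segment c enters it near t = 15.

**Small holes.** In each chamber let Δ be the triangle bounded by b, b′ and h = 568. Its apex is (0,660). Near Δ,

$$f+g=\mu+\tau\,(h-660-11t)_++\tau'\,(h-660+11t)_+,$$

with μ linear and τ, τ′ > 0. For small κ > 0 put

$$\ell_1=\mu+\kappa(h-568),\qquad \ell_2=\ell_1+\tfrac{\kappa}{3}(569-h).$$

The hole of ℓ₁ is a quadrilateral slightly larger than Δ. It has the same base, and two more corners on b and b′ just above the apex. The hole of ℓ₂ has the same description, with its base at height 567.5.

Call their union a *small hole*, and its intersection with h = 569 the *chord*. We have ℓ₁ > ℓ₂ above the chord and ℓ₂ > ℓ₁ below it. The points p and p′ lie in the small hole, above the chord.

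Keeping these functionals fixed, make the cuts along a, d, e and a′, d′, e′, in that order. Then perturb the linear pieces of f and g generically, so that every vertex of each drawing is trivalent. Take all these changes small enough to preserve the transversal crossings and their orders listed below. The vertex clusters avoid the other drawing, the hole boundaries and the chords.

Define

$$P=\{(x,s): f(x)\le s\le 1-g(x),\quad \ell(x)\le1\text{ for all 26 functionals }\ell\}.$$

This is a 4-polytope with vertices u = (0,0) and v = (0,1).

### 6.3. Its graph

Faces containing neither u nor v lie over the boundary of the projection of P to ℝ³. We label points of that boundary by their directions.

Outside the holes and on their boundaries, the fibre is one point, which lies in both a u-facet and a v-facet. Inside a hole the fibre is a segment. One end lies on the *red sheet* s = f(x) and is in no v-facet. The other lies on the *blue sheet* s = 1−g(x) and is in no u-facet. At most two functionals ℓ are tight at any point, so no edge runs between the sheets.

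Hence the graph of P consists of:

* both drawings outside the holes, joined at their crossings, which we call *exposed*;
* the boundaries of the holes;
* inside each hole, the red drawing on the red sheet and the blue drawing on the blue sheet, with a copy of the chord (if any) on each sheet;
* edges from u to the vertices of the red drawing, and from v to those of the blue drawing.

Every vertex other than u and v lies in exactly four facets.

The next table lists the crossings along each red edge, in order. They are read off from the equations in §6.1. Brackets mark crossings inside a hole. Unlisted red edges have no crossings and meet no hole boundary or chord.

| Red edge | Blue segments crossed |
|---|---|
| e, from p | e′, a′, b′, c′, m′, n′ |
| a₁ | e′ |
| a₂, from p | [a′], [b′], c′, m′, n′ |
| b, from m | e′, [a′], [b′], c′, m′, n′, then the mirror image |
| c, from m | e′, a′, b′, c′, [m′], [n′], then the mirror image |
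| m, upward from (−18,504) | e′, a′, b′, [c′] |
| n, from the pole | [c′], b′, a′, e′, then the mirror image |

### 6.4. Every path revisits a facet

It suffices to consider direct paths.

A direct path never enters a u-facet. So after its first step it follows a single red edge. Once it leaves that edge, it meets no other part of the red drawing in the graph. It cannot continue along the red edge through an exposed crossing, since that would leave a v-facet. The symmetric statements hold for its final blue edge.

The path can therefore pass from its red edge to its blue edge in only three ways.

**At an exposed crossing.** This must be the first exposed crossing from an endpoint on both edges. By the table, the pairs (red name, blue name) that are first on the red edge are

$$(e,e),\ (e,n),\ (a,e),\ (a,c),\ (a,n),\ (b,e),\ (c,e),\ (m,e),\ (m,b),\ (n,b).$$

The pairs that are first on the blue edge are the reverses of these. Only (e,e) is in both lists. So the path passes through p, the crossing (0,567), and p′.

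**At a polar hole.** The hole boundary meets the edges in the order

$$n,\ m,\ c',\ c,\ m',\ n',$$

continued by reflection. The path cannot arrive along c or depart along c′, since these edges have exposed crossings on both sides of the hole. To get from m or n to m′ or n′, it would have to pass c. This is impossible.

**At a small hole.** The cyclic order along the hole boundary is

$$b,\ a_1,\ e,\ e',\ a_1',\ b',\ R,\ a_2,\ b,\ b',\ a_2',\ L,$$

where L and R are the ends of the chord. From L to R, the red copy of the chord meets b, a₁, e. The blue copy meets e′, a₁′, b′.

The path cannot use b or b′, since they have exposed crossings on both sides of the hole. The edges a₁, a₂ and e can be used only from p, since each has an exposed crossing between the hole and its other endpoint.

Thus the path reaches the hole boundary at a₁, e, a₂ or R. Symmetrically, it leaves the boundary at a₁′, e′, a₂′ or L. In between, it can pass no red or blue edge. The cyclic order allows only the passage from e to e′, along the base of the hole.

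In every possible case, therefore, the path passes through p, then through a vertex below the chord in the same chamber, and then through p′. The vertices p and p′ lie in the facet ℓ₁ = 1. The intermediate vertex does not, because there ℓ₁ < ℓ₂ ≤ 1. So this facet is revisited. ∎
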